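\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Locally finite orbits on quasitrees:\\ a short proof by counting cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Button showed that a finitely generated group which acts by isometries on a
quasitree with a locally finite orbit also acts coboundedly on a bounded
valence tree, and that this tree has a coarse equivariant quasi-isometric
embedding in the quasitree. We give a short proof from the definitions. It
treats all types of action at once and uses neither the
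Mosher--Sageev--Whyte theorem nor any theory of ends or accessibility.

The tree comes from cuts of the orbit that are irreducible for a weight of
Bergman's type, and counting these cuts recovers the metric up to
quasi-isometry.
\end{abstract}

\section{Introduction}

Let a group $G$ act by isometries on a quasitree $Q$, that is on a geodesic
metric space quasi-isometric to a simplicial tree $S$. The quasi-isometry
need not respect the action, so it is natural to ask when $S$ can be
exchanged for a tree on which $G$ does act. Some hypothesis is needed, as
one sees from a dense group of translations of the real line. The main
theorem of Button's paper \cite{but}, which is Theorem 6.3 there, gives an
answer. If $G$ is finitely generated and the action is unbounded with a
locally finite orbit, then $G$ acts coboundedly by automorphisms on a
bounded valence tree $T$, and there is a coarse $G$-equivariant
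quasi-isometric embedding of $T$ in $Q$. Our purpose is to give a short and
complete proof of this.

The proof in \cite{but} makes the orbit into a graph and uses Manning's
bottleneck criterion to show that this graph embeds quasi-isometrically in
$Q$. It next finds a bounded valence tree quasi-isometric to the graph, and
then divides into cases according to Gromov's classification of actions.
Actions with two limit points are handled by the structure theory of
locally compact groups in \cite{ccmt}. In the other cases the tree is shown
to be bushy, so that Theorem 1 of Mosher, Sageev and Whyte \cite{msw}
applies. That theorem rests in turn on Dunwoody's theory of tracks in
2-complexes \cite{dun85}. The later extension to quasi-actions in
\cite{but2} also goes through \cite{msw}.

Once the orbit graph is known to be a quasitree, one could instead use the
theory of structure trees; see \cite{dd}, \cite{tw}, \cite{km} and, for
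Cayley graphs, \cite{ant}. The most elementary complete construction of the
required tree that we know is due to Diekert and Wei\ss{} \cite{dw}, who
build on Kr\"on \cite{kr}. They take the smallest cuts splitting each
bi-infinite path and bound their size. They show that each such cut crosses
only finitely many others, and then minimise a second time over the number
of crossings. Finally they control the vertices of the resulting tree by
studying the ends of certain blocks of the graph. None of these steps is
needed here, and nor is the preliminary work on the orbit graph.

Section 2 contains the definitions. In Section 3 we show that every cut of
the orbit graph is a sum of irreducible cuts and that irreducible cuts are
nested. The ideas in that section are not new. Weighting a cut by a
lexicographically ordered sequence, and using a limiting argument to rule
out infinite descent, go back to Bergman \cite{berg}. That the irreducible
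cuts for such a weight form a nested generating set is due to Bowditch and
Dunwoody (\cite{bow} 8.1; see also the account by Dicks in \cite{dicks}
Section 5), and this is the closest earlier work to ours. We need only a
simple version, with pairs of vertices being counted and with two summands,
and each of the two lemmas then takes a few lines. The passage from nested
sets to trees is Dunwoody's \cite{dun79}. We include proofs of all three
facts.

What we add is the direct route from there to Button's theorem, which is in
Section 4. A geodesic of length $n$ in $S$ between the images of two orbit
points gives $n$ cuts separating those points, each supported in a ball of
fixed radius. (Cuts of bounded diameter in quasitrees are familiar; compare
\cite{cptt} and the quasi-edges of \cite{msw}.) Each of these can be traded
for an irreducible cut nearby, so the number of suitable irreducible cuts
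separating the two points is comparable to $n$. This one estimate,
Proposition \ref{count}, gives both the quasi-isometry and the bound on the
valence. The result is Theorem \ref{main}, which does not require finite
generation, and Button's theorem is the special case Corollary \ref{button}.
No result from the literature is used up to that point.

In Section 5 we recover the splitting and virtual freeness results of
\cite{but}. We also see that actions with two limit points, which need a
separate argument there, are another case of Theorem \ref{main}.

\section{Orbits and cuts}

All trees are simplicial and carry the path metric with edges of length 1.
They are not assumed to be locally finite. An isometric action is
{\bf cobounded} if the translates of some bounded set cover the space. If
$G$ acts by isometries on $Y$ and on $X$, then a map $F:Y\rightarrow X$ is
{\bf coarse $G$-equivariant} if $d(F(gy),gF(y))$ is bounded independently
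of $g\in G$ and $y\in Y$.

Let $G$ act by isometries on a metric space $(X,d)$ and let $V=G\cdot x_0$
be an orbit. We write $B(z,s)$ for the closed ball in $(V,d)$ with centre
$z$ and radius $s$. The orbit is {\bf locally finite} if all these balls
are finite. Their size then depends only on $s$, as $G$ is transitive on
$V$. Following \cite{but}, the {\bf Rips orbit graph} $\Gamma_r$ has vertex
set $V$, with distinct $x,y$ adjacent when $d(x,y)\leq r$.

Until the end of Section 4 we suppose that $V$ is locally finite and that
$r>0$ has been chosen so that $\Gamma=\Gamma_r$ is connected. Thus $\Gamma$
is a connected, locally finite graph on which $G$ acts vertex transitively.

For $A,B\subseteq V$ we write $A^*=V\setminus A$, and we call the symmetric
difference $A+B$ the {\bf sum} of $A$ and $B$. The set $A$ {\bf separates}
two points if it contains exactly one of them. If a finite sum separates
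two points then so does one of its summands. Let $\delta A$ be the set of
edges of $\Gamma$ whose endpoints are separated by $A$. Then $\delta(A+B)$
is the symmetric difference of $\delta A$ and $\delta B$. As $\Gamma$ is
connected, $\delta A$ is empty only for $A=\emptyset$ or $V$, and so
$\delta A$ determines $A$ up to complement.

\begin{defn}
A {\bf cut} is a subset $A$ of $V$ such that $\delta A$ is finite and
non-empty. It is {\bf $s$-close} to $z\in V$ if every endpoint of every
edge in $\delta A$ lies in $B(z,s)$. Two cuts $A,B$ are {\bf nested} if one
of $A\cap B$, $A\cap B^*$, $A^*\cap B^*$, $A^*\cap B$ is empty.
\end{defn}

For given $s$ and $z$, only finitely many cuts are $s$-close to $z$.

\section{Nested cuts and trees}

If $A$ is a cut and $B\subseteq A^*$, let $m(A,B)$ be the sequence whose
$n$th term, for $n\geq 1$, is the number of pairs in $A\times B$ at
distance $n$ in the graph $\Gamma$. This number is finite, because such a
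pair is joined by a path of length $n$ through an edge of $\delta A$. We
add integer sequences termwise and order them lexicographically, which is a
total order compatible with addition. Note that $m(A,B)>0$ whenever $B$ is
non-empty.

\begin{defn}
The {\bf weight} of a cut $A$ is $w(A)=m(A,A^*)$. A cut is
{\bf irreducible} if it is not the sum of two cuts which both have smaller
weight.
\end{defn}

The first term of $w(A)$ is $|\delta A|$. Weight is preserved by $G$ and by
taking complements. The same is therefore true of irreducibility, since
$(B+C)^*=B^*+C$.

\begin{lem} \label{gen}
Every cut is a finite sum of irreducible cuts.
\end{lem}
\begin{proof}
Call a cut bad if it is not such a sum, and suppose that $A_1$ is a bad cut
with $k=|\delta A_1|$ as small as possible. Any bad cut is the sum of two
cuts of smaller weight, one of which is bad. So there are bad cuts
$A_1,A_2,\ldots$ of strictly decreasing weight, all with $|\delta A_n|=k$.
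On replacing each $A_n$ by a translate and passing to a subsequence, we can
assume that all the $\delta A_n$ contain the same edge $e$ at $x_0$. As $V$
is countable, we can also assume that the indicator functions of the $A_n$
converge pointwise to that of a set $A$.

Now $e\in\delta A$, and each edge of $\delta A$ lies in $\delta A_n$ for
all large $n$. Hence $1\leq|\delta A|\leq k$ and
$\delta A\subseteq\delta A_n$ for all large $n$. Choose such an $n$ with
$w(A_n)\neq w(A)$, so that the inclusion is strict. Then $A$ and $A+A_n$
are cuts with fewer than $k$ edges, so neither is bad. But their sum is the
bad cut $A_n$, a contradiction.
\end{proof}

\begin{lem} \label{nest}
Any two irreducible cuts are nested.
\end{lem}
\begin{proof}
Suppose that $A$ and $B$ are irreducible but not nested. Then $A\cap B$,
$A\cap B^*$, $A^*\cap B^*$, $A^*\cap B$ are four cuts which partition $V$.
Call them $C_1,C_2,C_3,C_4$ and put $m_{ij}=m_{ji}=m(C_i,C_j)$ for
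$i\neq j$. The union of two cyclically consecutive $C_i$ is one of
$A,B^*,A^*,B$ and so is irreducible. After relabelling cyclically, we can
assume that $m_{12}$ is the least of $m_{12},m_{23},m_{34},m_{41}$. As
$w(C_1+C_2)=m_{13}+m_{14}+m_{23}+m_{24}$, we have
\begin{align*}
w(C_1+C_2)-w(C_1)&=(m_{23}-m_{12})+m_{24}>0,\\
w(C_1+C_2)-w(C_2)&=(m_{14}-m_{12})+m_{13}>0.
\end{align*}
This contradicts the irreducibility of $C_1+C_2$.
\end{proof}

For a family $\E$ of cuts that is closed under complements, put
\[D_\E(x,y)=|\{A\in\E\,:\,x\in A,\ y\notin A\}|\qquad(x,y\in V).\]
This is symmetric and satisfies the triangle inequality, though it might be
infinite. It is $G$-invariant if $\E$ is.

\begin{lem} \label{tree}
Let $\E$ be a $G$-invariant family of pairwise nested cuts, closed under
complements, such that $D_\E$ takes finite values. Then $G$ acts by
automorphisms on a tree $T$, and there is a $G$-equivariant map $p$ from
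$V$ to the vertices of $T$ with $d_T(p(x),p(y))=D_\E(x,y)$. Every edge of
$T$ lies on $[p(x),p(y)]$ for some $x,y$ adjacent in $\Gamma$.
\end{lem}
\begin{proof}
The vertices of $T$ are the set $V$ itself and the members of $\E$ that do
not contain $x_0$. By nestedness, any two of these sets are disjoint or one
contains the other. So those containing a given point $x$ form a chain,
with $D_\E(x,x_0)+1$ members, and we let $p(x)$ be the smallest. Joining
each vertex $A\neq V$ by an edge $e_A$ to the smallest vertex properly
containing it gives a tree with root $V$. The vertex $p(x)$ lies below
$e_A$ exactly when $x\in A$, so $e_A$ lies on $[p(x),p(y)]$ exactly when
$A$ separates $x$ and $y$. This gives the distance formula, and it gives
the last statement because $\delta A\neq\emptyset$.

Let $g\in G$ map each segment $[p(x),p(y)]$ isometrically onto the segment
$[p(gx),p(gy)]$ of the same length, with $p(x)$ going to $p(gx)$. In any
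tree, for $t\in[a,b]$ and any point $u$ we have
\[d_T(t,u)=\max\{d_T(a,u)-d_T(a,t),\ d_T(b,u)-d_T(b,t)\}.\]
On applying this twice, we see that the distance between points of two
segments depends only on their positions along the segments and on the
distances between the four endpoints. Hence $g$ is well defined on $T$ and
preserves distances. It sends vertices to vertices, and this defines an
action for which $p$ is equivariant.
\end{proof}

\noindent{\bf Example}: The first term of the weight would not be enough
for Lemma \ref{nest}. If $\Gamma$ is a 4-cycle, then a single vertex and a
pair of adjacent vertices both have $|\delta A|=2$, which is the minimum,
and two overlapping pairs are not nested. However the weights are
$(2,1,0,\ldots)$ and $(2,2,0,\ldots)$ respectively. So the irreducible cuts
are the single vertices and their complements, and the tree they define is
a star with four leaves.

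\section{Locally finite orbits on quasitrees}

Suppose now that $(V,d)$ also has a quasi-isometric embedding $f$ in a tree
$S$, on which no action is given. We can assume that $f$ takes its values
in the vertices of $S$, and we fix $K\geq 1$ with
\begin{equation} \label{qi}
\frac{1}{K}\,d(x,y)-K\leq d_S(f(x),f(y))\leq K\,d(x,y)+K
\qquad(x,y\in V).
\end{equation}
We first pull back the edges of a geodesic in $S$.

\begin{lem} \label{chain}
There is $c>0$ with the following property. If $x,y\in V$ and
$n=d_S(f(x),f(y))$, then there are points $x=z_0,z_1,\ldots,z_{n+1}=y$ of
$V$ and cuts $H_1,\ldots,H_n$ such that:\\
(i) each $H_i$ separates $x$ and $y$ and is $c$-close to $z_i$;\\
(ii) $d(z_i,z_{i+1})\leq c$ and $|i-j|\leq c\,d(z_i,z_j)+c$ for all $i,j$.
\end{lem}
\begin{proof}
Put $L=Kr+K$ and $c=K(2L+K+2)$. Let $f(x)=s_0,\ldots,s_n=f(y)$ be the
vertices of the geodesic in $S$. For $1\leq i\leq n$, let $H_i$ consist of
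those $v\in V$ with $f(v)$ on the same side of the edge $s_{i-1}s_i$ as
$s_0$. Then $H_i$ separates $x$ and $y$, so we can choose $z_i$ to be an
endpoint of an edge in $\delta H_i$.

If $uv$ is any edge in $\delta H_i$, then $[f(u),f(v)]$ has length at most
$L$ and passes through $s_i$. So $f(u)$, $f(v)$ and $f(z_i)$ all lie within
$L$ of $s_i$, and (\ref{qi}) gives $u,v\in B(z_i,c)$. In particular
$\delta H_i$ is finite, and we have (i). Moreover, for $0\leq i,j\leq n+1$
the distance $d_S(f(z_i),f(z_j))$ differs from $|i-j|$ by at most $2L+1$,
so (\ref{qi}) gives (ii).
\end{proof}

The translates of the $H_i$ need not be nested, so we replace each $H_i$ by
an irreducible cut. By Lemma \ref{gen}, we can write each of the finitely
many cuts that are $c$-close to $x_0$ as a finite sum of irreducible cuts.
Choose $R>0$ so that all the summands used are $R$-close to $x_0$. On
translating, we obtain for every $z\in V$:
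\begin{equation} \label{near}
\begin{array}{c}
\mbox{any cut that is $c$-close to $z$ is a finite sum of}\\
\mbox{irreducible cuts that are $R$-close to $z$.}
\end{array}
\end{equation}
Let $\E$ be the family of all irreducible cuts that are $R$-close to some
point of $V$. It is $G$-invariant and closed under complements, and its
members are pairwise nested by Lemma \ref{nest}.

\begin{prop} \label{count}
There is $M\geq 0$ such that for all $x,y\in V$, with $n=d_S(f(x),f(y))$,
we have
\[\frac{n}{2Rc+c+1}\leq D_\E(x,y)\leq M(n+1).\]
\end{prop}
\begin{proof}
A member of $\E$ which separates adjacent vertices $u,v$ is $2R$-close to
$u$, so $D_\E(u,v)$ is finite. As $\Gamma$ is connected, $D_\E$ is finite
everywhere. Let $M$ be the maximum of $D_\E(x_0,v)$ over $v\in B(x_0,c)$,
and take $z_i$ and $H_i$ from Lemma \ref{chain}. By invariance
$D_\E(z_i,z_{i+1})\leq M$, which gives the upper bound.

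For $1\leq i\leq n$, write $H_i$ as a sum using (\ref{near}) with $z=z_i$.
Some summand separates $x$ and $y$. On taking its complement if necessary,
we obtain $A_i\in\E$ which is $R$-close to $z_i$ and contains $x$ but not
$y$. If $A_i=A_j$ then $d(z_i,z_j)\leq 2R$, so $|i-j|\leq 2Rc+c$. Thus no
cut occurs more than $2Rc+c+1$ times among $A_1,\ldots,A_n$, which gives
the lower bound.
\end{proof}

\begin{thm} \label{main}
Let any group $G$ act by isometries on a metric space $X$ with a locally
finite orbit $V$. Suppose that some Rips orbit graph on $V$ is connected
and that $V$ embeds quasi-isometrically in a tree. Then $G$ acts
coboundedly by automorphisms on a bounded valence tree $T$, and there is a
coarse $G$-equivariant quasi-isometry $F$ from $T$ to the subspace $V$ of
$X$.
\end{thm}
\begin{proof}
Apply Lemma \ref{tree} to $\E$ to obtain $T$ and the equivariant map
$p:V\rightarrow T$. By Proposition \ref{count} and (\ref{qi}), $p$ is a
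quasi-isometric embedding. In particular there is $N$ with
$d_T(p(x),p(y))\leq N$ for all adjacent $x,y$. For any point $t\in T$, put
\[W_t=\{x\in V\,:\,d_T(p(x),t)\leq N\},\]
so that $gW_t=W_{gt}$. These sets have uniformly bounded diameter, as $p$
is a quasi-isometric embedding, and therefore uniformly bounded size.

Any edge of $T$ containing $t$ lies on $[p(x),p(y)]$ for some adjacent
$x,y$, and then $x,y\in W_t$. Hence $W_t$ is never empty (this being clear
if $T$ is a point), so the action on $T$ is cobounded and $p$ is a
quasi-isometry. If $t$ is a vertex, the same observation shows that each
edge at $t$ is the first edge of $[t,p(x)]$ for some $x\in W_t$. So $t$ has
valence at most $|W_t|$.

Finally choose $F(t)\in W_t$ for each $t$. Then $F$ is a quasi-inverse of
$p$ and so is a quasi-isometry. It is coarse $G$-equivariant because
$F(gt)$ and $gF(t)$ both lie in $W_{gt}$.
\end{proof}

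\begin{co} \label{button} {\rm (\cite{but} Theorem 6.3)}\\
Let a finitely generated group $G$ act by isometries on a quasitree $Q$
with a locally finite orbit. Then $G$ acts coboundedly by automorphisms on
a bounded valence tree $T$ which admits a coarse $G$-equivariant
quasi-isometric embedding in $Q$.
\end{co}
\begin{proof}
Let $V=G\cdot x_0$ be the locally finite orbit. A quasi-isometry from $Q$
to a tree restricts to a quasi-isometric embedding of $V$. Take $r>0$ with
$d(x_0,sx_0)\leq r$ for every $s$ in a finite generating set. Then $gx_0$
and $gsx_0$ are equal or adjacent in $\Gamma_r$ for all such $s$ and all
$g\in G$. So $\Gamma_r$ is connected and Theorem \ref{main} applies.
\end{proof}

\section{Splittings and actions with two limit points}

For the first application we use two standard results from \cite{ser}. A
group acting without inversions on a tree is the fundamental group of the
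quotient graph of stabilisers (I.5.4), and the fundamental group of a
finite graph of finite groups is virtually free (II.2.6). The following
contains Corollaries 5.6 and 6.4 of \cite{but}.

\begin{co}
In the situation of Corollary \ref{button}, $G$ is the fundamental group of
a finite graph of groups in which each edge group has finite index in the
incident vertex groups. If the action on $Q$ is unbounded then this
splitting is non-trivial. If the action is metrically proper, meaning that
$\{g\in G:d(x_0,gx_0)\leq s\}$ is finite for all $s$, then $G$ is virtually
free.
\end{co}
\begin{proof}
Subdivide $T$ to remove inversions. As $T$ is locally finite and the action
is cobounded, the quotient graph and the indices are finite. The stabiliser
of $t\in T$ preserves the finite non-empty subset $W_t$ of $V$. It is
therefore a proper subgroup if $V$ is unbounded, and it is finite if the
action is metrically proper.
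\end{proof}

For the second we use two standard facts about a geodesic hyperbolic space
$X$. An action on $X$ whose limit set has exactly two points contains an
element $h$ for which $n\mapsto h^nx_0$ is a quasigeodesic joining them
(Gromov's classification; see \cite{ccmt} Section 3). Also, two
quasigeodesics with the same pair of endpoints are at Hausdorff distance
bounded in terms of their constants and the hyperbolicity constant
(\cite{man} Lemma 2.11).

\begin{co} {\rm (\cite{but} Corollary 4.3)}\\
Let any group $G$ act by isometries on a geodesic hyperbolic space $X$,
with a locally finite orbit and with exactly two limit points. Then $G$
acts by automorphisms on the simplicial line, and this line admits a coarse
$G$-equivariant quasi-isometric embedding in $X$.
\end{co}
\begin{proof}
Let $V=G\cdot x_0$ be the locally finite orbit and take $h$ as above. The
quasigeodesics $n\mapsto gh^nx_0$, for $g\in G$, all have the same
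constants and the same pair of endpoints. So $V$ lies in a bounded
neighbourhood of $\langle h\rangle\cdot x_0$. Thus $V$ is quasi-isometric
to $\Z$, and $\Gamma_r$ is connected for large $r$. The tree $T$ given by
Theorem \ref{main} is locally finite and quasi-isometric to $\Z$, so it
contains exactly one bi-infinite geodesic. This line is $G$-invariant, and
we restrict $F$ to it.
\end{proof}

In this last case the kernel of the action on the line preserves a finite
set $W_t$, so it has bounded orbits in $X$. The quotient of $G$ by this
kernel is an infinite group of automorphisms of the line, and hence is $\Z$
or $C_2*C_2$.

\end{document}
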